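# Exact conditions for the resolution of unity by four-parameter Mittag-Leffler coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the coherent states normalized by the four-parameter Mittag-Leffler function $E^{\gamma,k}_{\alpha,\beta}$ resolve the identity with a positive measure, and when this measure is unique. Two thresholds appear. The usual Fox $H$-function weight is nonnegative exactly for $\gamma\ge\gamma_+$, while a positive measure exists exactly for $\gamma\ge\gamma_c$. They coincide if $\alpha\le k+1$. If $\alpha>k+1$, then $\gamma_c<\gamma_+$, and at $\gamma=\gamma_c$ the measure is unique and carried by a discrete family of circles. We compute $\gamma_+$ in a range that includes all $k\le1$, and we find the asymptotic value of $\gamma_c$ for large $\alpha$, where it is exponentially smaller than $\gamma_+$. The underlying criterion holds for all entire Fox–Wright functions with positive parameters. Thermal states and continuous spectra are also treated.

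## 1. Introduction and preliminaries

Mittag-Leffler's function of 1903 received a second parameter from Wiman and a third from Prabhakar. The four-parameter version of Srivastava and Tomovski [1] is

$$E^{\gamma,k}_{\alpha,\beta}(z)=\frac1{\Gamma(\gamma)}\sum_{n=0}^\infty\frac{\Gamma(\gamma+kn)}{\Gamma(\beta+\alpha n)}\frac{z^n}{n!}.\tag{1.1}$$

We take all parameters positive and $k<\alpha+1$, so that the function is entire. Up to a constant it belongs to the family of Fox–Wright functions

$$N(x)=\sum_{n=0}^\infty\frac{x^n}{\rho(n)},\qquad \rho(s)=\frac{\Gamma(1+s)\prod_{j=1}^q\Gamma(b_j+B_js)}{\prod_{i=1}^p\Gamma(a_i+A_is)},\qquad \kappa=1+\sum_jB_j-\sum_iA_i>0,\tag{1.2}$$

again with positive parameters. For (1.1),

$$\rho(s)=\frac{\Gamma(1+s)\Gamma(\beta+\alpha s)}{\Gamma(\gamma+ks)},\qquad \kappa=1+\alpha-k.\tag{1.3}$$

The associated coherent states (CSs) are the eigenvectors of the lowering operator $\mathcal A_-|n\rangle=\sqrt{\rho(n)/\rho(n-1)}\,|n-1\rangle$:

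$$|z\rangle=\frac1{\sqrt{N(|z|^2)}}\sum_{n=0}^\infty\frac{z^n}{\sqrt{\rho(n)}}|n\rangle,\qquad z\in\mathbb C.\tag{1.4}$$

They are normalized and continuous in $z$. Klauder's remaining requirement is a *resolution of unity*, that is, a positive Borel measure $\mu$ such that, in the weak sense,

$$\int|z\rangle\langle z|\,d\mu(z)=1.\tag{1.5}$$

Sixdeniers, Penson and Solomon [2] constructed such a measure for $\gamma=k=1$, and Appl and Schiller [3] studied the hypergeometric family. Popov [4] considered a four-parameter function which reduces to ${}_1F_1$. Fox–Wright CSs were then introduced by Popov [5] and by Bera, Das and Banerjee [6]. In [4–6] the weight is obtained by Mellin inversion, and in [4, 6] the resolution of unity is asserted with no further restriction on the parameters. We shall see that a restriction is necessary.

Sufficient conditions for the positivity of inverse Mellin transforms of gamma ratios are given by Karp and Prilepkina [7] and Giraldi [8]; see also Janson [9]. The case of one gamma function over another is settled in [10]. It underlies the recent characterization of the complete monotonicity of (1.1) in [11], which concerns the different sequence $n!/\rho(n)$. Non-uniqueness for certain positive weights is studied in [12].

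These results do not decide (1.5), because the failure of one candidate weight need not exclude all others. Our purpose is to decide it. For the function (1.1) we prove that there is a threshold $\gamma_c>0$ with the following properties.

| | $\gamma<\gamma_c$ | $\gamma=\gamma_c$ | $\gamma>\gamma_c$ |
|---|---|---|---|
| $\alpha\le k+1$ | no measure | unique, $H$-function weight | unique, $H$-function weight |
| $\alpha>k+1$ | no measure | unique, carried by circles | uncountably many |

In the second row $\gamma_c$ lies strictly below the value at which the $H$-function stops being nonnegative.

We first reduce (1.5) to a moment problem. With $d\nu=d\mu/N(|z|^2)$, it is equivalent to

$$\int z^n\bar z^m\,d\nu(z)=\rho(n)\delta_{nm},\qquad n,m\ge0.\tag{1.6}$$

Rotation invariance of $\nu$ is not assumed. The image $\sigma$ of $\nu$ under $z\mapsto x=|z|^2$ is a measure on $[0,\infty)$ with moments $\rho(n)$. Conversely, any such $\sigma$, spread uniformly over circles, solves (1.6).

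Define a linear functional on polynomials by $L(x^n)=\rho(n)$. By Stieltjes' theorem [13], $\sigma$ exists if and only if

$$L(f^2)\ge0\quad\text{and}\quad L(xf^2)\ge0\qquad\text{for all real polynomials }f.\tag{1.7}$$

In particular, $\rho(n)^2\le\rho(n-1)\rho(n+1)$ is necessary.

## 2. Resolution of unity for Fox–Wright coherent states

Put $\ell=\min(1,b_1/B_1,\dots,b_q/B_q)$. The function $\rho$ is holomorphic for $\operatorname{Re}s>-\ell$ and decays exponentially on vertical lines. The candidate weight is the Fox $H$-function

$$w(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}\rho(s)x^{-s-1}ds,\qquad c>-\ell.\tag{2.1}$$

It is real and continuous on $(0,\infty)$, and it is $O(x^{-c-1})$ for every $c>-\ell$. It satisfies $\int_0^\infty x^sw\,dx=\rho(s)$ for $\operatorname{Re}s>-\ell$.

We need its known behaviour at infinity (cf. [9]), with uniformity in the parameters. Stirling's formula gives

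$$\rho(s)=Kh^s\,\Gamma(\kappa s+\vartheta)\,\bigl(1+O(1/|s|)\bigr)$$

in a right half-plane, with $K,h>0$ and $\vartheta$ real. Set $t=(x/h)^{1/\kappa}$ and move the contour to $\operatorname{Re}(\kappa s+\vartheta)=t$. The main term can be integrated exactly. For the remainder, the product formula for $\Gamma$ gives $|\Gamma(t+iy)|\le\Gamma(t)(1+y^2/4t^2)^{-t/2}$, so $\int|\Gamma(t+iy)|\,dy=O(t^te^{-t})$. Hence

$$w(x)=\frac K{\kappa x}\,t^\vartheta e^{-t}\bigl(1+O(1/t)\bigr),\qquad x\to\infty.\tag{2.2}$$

In the case (1.3), $\vartheta=1+\beta-\gamma$, the constant $h$ does not depend on $\gamma$, and $K$ is continuous in $\gamma$. The error is uniform for $\gamma$ in compact subsets of $(0,\infty)$.

Write $w=w_+-w_-$ for the decomposition into positive and negative parts. By (2.2), $w_-$ has bounded support. Define

$$\|f\|_j^2=\int_0^\infty x^jf^2w_+\,dx,\qquad \Lambda=\max_{j=0,1}\ \sup_{f\ne0}\ \frac{1}{\|f\|_j^2}\int_0^\infty x^jf^2w_-\,dx,\tag{2.3}$$

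where $f$ runs over real polynomials. Condition (1.7) says that $\Lambda\le1$.

**Theorem 1.** *Consider the CSs (1.4) of any function (1.2).*

*(a) Let $\kappa\le2$. A resolution of unity exists if and only if $w\ge0$. It is then unique, and $d\nu=w(|z|^2)\,d^2z/\pi$.*

*(b) Let $\kappa>2$.*

- *If $\Lambda>1$, there is no resolution of unity.*
- *If $\Lambda=1$, there is exactly one. It consists of uniform measures on a sequence of circles whose radii increase to infinity, possibly together with an atom at the origin.*
- *If $\Lambda<1$, there are uncountably many, and at least one vanishes near the origin.*

The borderline $\kappa=2$ is familiar from the criteria of Carleman and Krein. Part (b) is related to the classical fact that removing a mass from an N-extremal measure leaves a determinate measure [13], and to Dyachenko's study of changes in finitely many moments [14]. Uniqueness for rotation-invariant problems is studied by Berg and Thill [15]. We give a direct proof, based on a quantitative form of the Riesz–Krein bound for polynomials.

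**Lemma.** *Let $a>2$, $c>0$ and $\lambda=1/\cos(\pi/a)$. Every real polynomial $f=\sum f_nx^n$ satisfies*

$$f_n^2\,\Gamma(c+2an)\le\lambda^{2c+4an}\int_0^\infty f(t^a)^2\,t^{c-1}e^{-t}dt,\qquad n\ge0.\tag{2.4}$$

*Proof.* For $|\theta|\le\pi$ let $\omega=\lambda e^{-i\theta/a}$, so that $\operatorname{Re}\omega\ge1$. Euler's integral gives

$$\omega^{c+an}\int_0^\infty f(t^a)t^{c+an-1}e^{-\omega t}dt=\sum_mf_m\Gamma(c+an+am)\lambda^{-am}e^{im\theta}.$$

Taking the $n$-th Fourier coefficient in $\theta$, we get

$$|f_n|\,\Gamma(c+2an)\le\lambda^{c+2an}\int_0^\infty|f(t^a)|\,t^{c+an-1}e^{-t}dt.$$

The Cauchy–Schwarz inequality now gives (2.4). ∎

*Proof of Theorem 1(a).* If $w\ge0$, the stated measure solves (1.6). Conversely, let $\nu$ be any solution. Since $\kappa\le2$, we have $\rho(n)\le C^{n+1}(2n)!$. Hence $\cosh(\eta|z|)$ is $\nu$-integrable for small $\eta>0$. By (2.2) it is also integrable against $|w(|z|^2)|\,d^2z$ for small $\eta$.

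The signed measure $d\nu-w(|z|^2)\,d^2z/\pi$ therefore has a real-analytic Fourier transform. All its moments vanish, so it is zero. This proves uniqueness and forces $w\ge0$.

*Proof of Theorem 1(b).* Choose $2<a<\kappa$, and $X\ge1$ with $w>0$ on $[X,\infty)$. By (2.2) there is $c_0>0$ such that $w(X+t^a)\ge c_0e^{-t}$ for all $t\ge0$. Thus

$$\|f\|_j^2\ge c_0a\int_0^\infty f(X+t^a)^2\,t^{a-1}e^{-t}dt.$$

By the Lemma, the $n$-th Taylor coefficient of $f$ at $X$ is at most $C\lambda^{2an}\Gamma(a+2an)^{-1/2}\|f\|_j$ in modulus. Summing the Taylor series, we obtain for every $R$

$$\sup_{\zeta\in\mathbb C,\ |\zeta|\le R}|f(\zeta)|\le C_R\|f\|_j,\qquad j=0,1.\tag{2.5}$$

The case $\Lambda>1$ is excluded by (1.7).

*The case $\Lambda=1$.* A solution exists by (1.7). For one value of $j$ there are polynomials $f_m$ with $\|f_m\|_j=1$ and $\int x^jf_m^2w_-\,dx\to1$. By (2.5) and Montel's theorem, we may assume that $f_m$ converges locally uniformly to an entire function $F$. Since $w_-$ is integrable and has bounded support, $\int x^jF^2w_-\,dx=1$. So $F\not\equiv0$.

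Let $\nu$ be any solution of (1.6), with radial image $\sigma$. Then

$$\int x^jf_m^2\,d\sigma=L(x^jf_m^2)\longrightarrow0.\tag{2.6}$$

By Fatou's lemma, $\sigma$ is carried by the origin and the zeros of $F$.

Let $x_0>0$ be a zero of $F$ of order $r$. Let $T_m$ be the Taylor polynomial of $f_m$ at $x_0$ of degree $r-1$, and put $g_m=(f_m-T_m)/(x-x_0)^r$. The coefficients of $T_m$ tend to zero, and $g_m(x_0)\to c_1=F^{(r)}(x_0)/r!\ne0$. On the rest of the support of $\sigma$ we have $|g_m|\le C(|f_m|+|T_m|)$. Together with (2.6), this shows that $g_m\to c_1\mathbf 1_{\{x_0\}}$ in $L^2(x^jd\sigma)$. By (1.6) and the Cauchy–Schwarz inequality, for every integer $l\ge0$,

$$c_1x_0^j\int_{|z|^2=x_0}z^l\,d\nu=\lim_{m\to\infty}\int z^l|z|^{2j}g_m(|z|^2)\,d\nu=\delta_{l0}\lim_{m\to\infty}L(x^jg_m).$$

So $\nu$ is uniform on this circle, with a mass that does not depend on the solution. The atom at the origin is then fixed by $\rho(0)$. Infinitely many circles occur because $\rho(n)^{1/n}\to\infty$.

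*The case $\Lambda<1$.* Now

$$L(x^jf^2)\ge(1-\Lambda)\|f\|_j^2.\tag{2.7}$$

Fix $x_0\ge0$. By (2.5) and (2.7), the functional $g\mapsto L(g)-\varepsilon g(x_0)$ satisfies (1.7) for small $\varepsilon>0$. Hence some solution $\sigma$ has an atom at $x_0$. A single measure has at most countably many atoms, so there are uncountably many solutions.

Finally, (2.5) gives $L(f^2)\le\|f\|_0^2\le C\|f\|_1^2$. By (2.7), $L((x-\varepsilon)f^2)\ge0$ for small $\varepsilon>0$ and all $f$. Stieltjes' theorem, translated by $\varepsilon$, gives a solution supported in $[\varepsilon,\infty)$. ∎

## 3. The two thresholds of the Mittag-Leffler coherent states

From now on $\rho$ is given by (1.3), so $\ell=\min(1,\beta/\alpha)$. A subscript indicates the dependence on $\gamma$ when needed.

Call a nonzero function *Mellin-positive* if, in some right half-plane, it equals $\int_0^\infty x^sd\tau(x)$ for a positive measure $\tau$ on $(0,\infty)$. This property is preserved by products, by real shifts of $s$ and by positive rescalings of $s$. By uniqueness of the Mellin transform, $\rho$ is Mellin-positive if and only if $w\ge0$. We use three known facts.

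**(M1)** If a Mellin-positive function is holomorphic for $\operatorname{Re}s>s_0$, its integral converges there (Landau's theorem [16, Ch. II, §5]). It therefore has no zero in $(s_0,\infty)$. This obstruction is also used in [10, 11].

**(M2)** The ratio $\prod_i\Gamma(C_i(s+c_i))\big/\prod_j\Gamma(D_j(s+d_j))$, with $C_i,D_j>0$, is Mellin-positive if

$$\Phi(t)=\sum_i\frac{e^{-c_it}}{1-e^{-t/C_i}}-\sum_j\frac{e^{-d_jt}}{1-e^{-t/D_j}}\ge0\qquad\text{for all }t>0.$$

Indeed, after a shift making all $c_i,d_j$ positive, Malmstén's formula writes its logarithm as an affine function plus the Lévy–Khintchine integral $\int_0^\infty(e^{-st}-1+st)\Phi(t)\,dt/t$; cf. [7].

**(M3)** In particular, $\Gamma(C(s+c))/\Gamma(D(s+d))$ is Mellin-positive if $C\ge D>0$ and $c\le d$.

Let $d=|1-\beta/\alpha|$. Put $(A,B)=(1,\alpha)$ if $\beta\ge\alpha$, and $(A,B)=(\alpha,1)$ otherwise.

**Theorem 2.** *There is a number $\gamma_+$ such that $w\ge0$ if and only if $\gamma\ge\gamma_+$. It satisfies*

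$$k\ell\le\gamma_+\le k\,\frac{1+\beta}{1+\alpha}.\tag{3.1}$$

*If $k\le A$, then $\gamma_+=k\ell$. If $k>A$, the condition $d\le1/k$ is necessary for $\gamma_+=k\ell$, and it is sufficient when $k\le\max(B,2A)$. In particular,*

$$\gamma_+=k\min(1,\beta/\alpha)\qquad\text{whenever }k\le1.\tag{3.2}$$

*Proof.* By (M3), the set of $\gamma$ with $w_\gamma\ge0$ is preserved when $\gamma$ increases. It is closed in $(0,\infty)$ because (2.1) is continuous in $\gamma$. If $\gamma<k\ell$, then $\rho$ vanishes at $-\gamma/k>-\ell$, and (M1) gives the lower bound. For the upper bound, write

$$\rho(s)=\frac{\Gamma(1+\beta+(1+\alpha)s)}{\Gamma(\gamma+ks)}\int_0^1\bigl[u(1-u)^\alpha\bigr]^s(1-u)^{\beta-1}du$$

and apply (M3) to the first factor.

Now take $\gamma=k\ell$. Then

$$\rho(s-\ell)=\frac{\Gamma(As)\,\Gamma(B(s+d))}{\Gamma(ks)}=\frac kA\,\frac{\Gamma(1+As)\,\Gamma(B(s+d))}{\Gamma(1+ks)}.\tag{3.3}$$

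If $k\le A$, the first form is Mellin-positive by (M3). Suppose that $k>A$. If $d>1/k$, the second form vanishes at $-1/k$, to the right of all its poles, and (M1) excludes positivity. If $d\le1/k$ and $k\le B$, then (M3) applies to $\Gamma(B(s+d))/\Gamma(1+ks)$.

There remains the case $d\le1/k$ and $A<k\le2A$. Since $B>k-A$, (M3) allows us to replace $\Gamma(B(s+d))$ by $\Gamma((k-A)(s+1/k))$. After rescaling $s$, it suffices to treat

$$\frac{\Gamma(1+as)\,\Gamma(b(s+1))}{\Gamma(1+s)},\qquad a=\frac Ak\ge\frac12,\quad b=1-a.$$

For this ratio,

$$2e^{2y}\Phi(2y)=\frac{e^{(2-1/a)y}}{\sinh(y/a)}-\frac{\sinh(ay/b)}{\sinh y\,\sinh(y/b)}.$$

The exponential is at least $1$. The numbers $y/a$ and $ay/b$ lie in $[y,y/b]$, and their product is $y\cdot y/b$. Since $u\mapsto\log\sinh e^u$ is convex,

$$\sinh(y/a)\sinh(ay/b)\le\sinh y\,\sinh(y/b).$$

Thus $\Phi\ge0$, and (M2) applies.

Finally, let $k\le1$. Either $k\le A$, or else $A=\alpha$, $B=1\ge k$ and $d<1\le1/k$. This proves (3.2). ∎

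**Theorem 3.** *There is a number $\gamma_c\in(0,\gamma_+]$ such that a resolution of unity exists if and only if $\gamma\ge\gamma_c$.*

*(a) If $\alpha\le k+1$, then $\gamma_c=\gamma_+$ and the measure is unique.*

*(b) If $\alpha>k+1$, then $\gamma_c<\gamma_+$, and $\gamma_c$ is the only value of $\gamma$ with $\Lambda=1$. At $\gamma_c$ the measure is unique and carried by circles, as in Theorem 1(b). For $\gamma>\gamma_c$ there are uncountably many measures, and at least one is given by a strictly positive weight function.*

*Proof.* Part (a) follows from Theorems 1(a) and 2. Assume that $\alpha>k+1$, that is, $\kappa>2$.

For $\gamma>\gamma'$, the beta integral gives

$$\rho_\gamma(n)=\rho_{\gamma'}(n)\int_0^1u^n\phi(u)\,du,\qquad \phi(u)=\frac{u^{\gamma'/k-1}(1-u^{1/k})^{\gamma-\gamma'-1}}{k\,\Gamma(\gamma-\gamma')}.$$

So a solution $\sigma'$ for $\gamma'$ yields a solution for $\gamma$. The new solution consists of the density

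$$W(x)=\int_{y>x}\phi(x/y)\,\frac{d\sigma'(y)}y\tag{3.4}$$

and an atom at the origin, which is present only if $\sigma'$ has one. The density is strictly positive because $\sigma'$ has unbounded support.

The set of admissible $\gamma$ is thus preserved when $\gamma$ increases. It contains $\gamma_+$, and it is closed by (1.7). It excludes small $\gamma$, because $\rho(0)\rho(2)/\rho(1)^2\to0$ as $\gamma\to0$. Hence it equals $[\gamma_c,\infty)$ with $\gamma_c>0$.

For $\gamma>\gamma_c$, the solution (3.4) is not carried by a discrete set, so $\Lambda(\gamma)<1$ by Theorem 1(b). Now take $\gamma'\in(\gamma_c,\gamma)$ and choose $\sigma'$ vanishing near the origin. Then $W$ alone solves the problem for $\gamma$.

It remains to prove that $\Lambda(\gamma_c)=1$. We show that if $\Lambda(\gamma)<1$, then every $\gamma'<\gamma$ close enough to $\gamma$ is admissible. Put $\eta=(1-\Lambda(\gamma))/2$. By (2.2),

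$$\frac{w_{\gamma'}(x)}{w_\gamma(x)}=\frac{K_{\gamma'}}{K_\gamma}\,t^{\gamma-\gamma'}\bigl(1+O(1/t)\bigr)$$

uniformly for $\gamma'$ near $\gamma$. Hence there is a fixed $X$ such that $w_{\gamma'}\ge(1-\eta)w_\gamma>0$ on $[X,\infty)$ for all $\gamma'<\gamma$ sufficiently close to $\gamma$.

Taking $-\ell<c<0$ in (2.1), dominated convergence gives $\int_0^X|w_{\gamma'}-w_\gamma|\,dx\to0$ as $\gamma'\to\gamma$. Using (2.5) and (2.7), with the norms belonging to $\gamma$, we obtain

$$L_{\gamma'}(x^jf^2)\ge L_\gamma(x^jf^2)-(\eta+o(1))\|f\|_j^2\ge(\eta-o(1))\|f\|_j^2,$$

uniformly in $f$. So (1.7) holds for $\gamma'$.

The minimality of $\gamma_c$ now forces $\Lambda(\gamma_c)=1$. Since $\Lambda(\gamma_+)=0$, we conclude that $\gamma_c<\gamma_+$. ∎

***Additional note 1:*** The resolving measure is both unique and given by a weight function exactly when $\alpha\le k+1$ and $\gamma\ge\gamma_+$. For the Prabhakar function ($k=1$) this reads $\alpha\le2$ and $\gamma\ge\min(1,\beta/\alpha)$.

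***Additional note 2:*** The function used in [4] is defined through Pochhammer $k$-symbols and equals $\Gamma(\beta)^{-1}\,{}_1F_1(\gamma/k;\beta/\alpha;kz/\alpha)$. Up to constants and a dilation, it is the member $E^{\gamma/k,1}_{1,\beta/\alpha}$ of (1.1). The states of [4] therefore resolve the identity if and only if

$$\gamma/k\ge\min(1,\beta/\alpha).$$

In this confluent case the sign of $w$ can also be read from the classical theory of Tricomi's function. As an example, take $\alpha=\beta=k=1$ and $\gamma=1/4$. The first three normalized moments are $1$, $4$ and $64/5$, and $64/5<4^2$. The unrestricted assertions in [4, 6] fail for these parameters.

We now measure the gap between the thresholds.

**Theorem 4.** *Fix $\beta,k>0$. For large $\alpha$ we have $\gamma_+=k\beta/\alpha$, whereas*

$$\gamma_c=\frac{\sqrt\pi\,\Gamma(2k)}{2^\beta\,\Gamma(\beta)\Gamma(k)^2}\ \alpha^{\beta-1/2}\,4^{-\alpha}\,\bigl(1+O(1/\alpha)\bigr).\tag{3.5}$$

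*Proof.* The value of $\gamma_+$ comes from Theorem 2, so we may assume that $0<\gamma\le k\beta/\alpha$. Below, $\alpha$ is large and $C$ denotes constants depending only on $\beta$ and $k$.

*Step 1: factorization.* Put $a=\alpha/2$ and $b=\beta/2$. The duplication formula gives $\rho=uv$, where

$$u(s)=\Bigl(s+\frac\gamma k\Bigr)\Gamma(b+as),\qquad v(s)=\frac{k\,2^{\beta+\alpha s-1}}{\sqrt\pi}\,\frac{\Gamma(1+s)\,\Gamma(b+\frac12+as)}{\Gamma(1+\gamma+ks)}.$$

For large $\alpha$, (M3) and (M1) give $v(n)=\int y^nd\tau(y)$ for all $n\ge0$, with $\tau$ a positive measure. The functional with moments $u(n)$ is

$$U(g)=\frac1a\int_0^\infty g(t^a)\Bigl(t-b+\frac{a\gamma}k\Bigr)t^{b-1}e^{-t}dt,$$

and $L(g)=\int U\bigl(g(y\,\cdot)\bigr)\,d\tau(y)$.

*Step 2: the shifted forms.* For $j\in\{1,2\}$ put $c=b+aj+1$ and $I=\int_0^\infty f(t^a)^2t^{c-1}e^{-t}dt$. Then

$$aU(x^jf^2)\ge I-b\int_0^\infty f(t^a)^2\,t^{c-2}e^{-t}dt.$$

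Split the last integral at $T=a/10$. The part over $t>T$ is at most $I/T$. By the Lemma, with $y_n=c+2an$, the part over $t<T$ is at most

$$\frac{T^{c-1}}{c-1}\Bigl(\sum_n|f_n|T^{an}\Bigr)^2\le\frac I{T(c-1)}\Biggl(\sum_{n\ge0}\Bigl[\frac{(\lambda^2T)^{y_n}}{\Gamma(y_n)}\Bigr]^{1/2}\Biggr)^2.$$

Since $y_n\ge a$ and $\Gamma(y)\ge(y/e)^y/y$, each square bracket is at most $y_n2^{-y_n}$. The sum is therefore bounded, and

$$aU(x^jf^2)\ge(1-C/\alpha)\,I\ge0.$$

For $j=2$, apply the Lemma once more. We have $\log\lambda=O(\alpha^{-2})$. Also $\Gamma(c+2an)\ge a\,u(2n+2)$, because $\gamma/k\le b/a$. This gives

$$U(x^2f^2)\ge e^{-C(n+1)/\alpha}\,u(2n+2)\,f_n^2.$$

Replacing $f$ by $f(y\,\cdot)$ and integrating against $y^jd\tau(y)$, we find

$$L(xf^2)\ge0,\qquad L(x^2f^2)\ge e^{-C(n+1)/\alpha}\rho(2n+2)\,f_n^2\quad(n\ge0).\tag{3.6}$$

*Step 3: the remaining form.* From $L(xf)=\sum_nf_n\rho(n+1)$ and (3.6),

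$$|L(xf)|\le S\,L(x^2f^2)^{1/2},\qquad S=\sum_{n\ge1}e^{Cn/\alpha}\frac{\rho(n)}{\sqrt{\rho(2n)}}.$$

Every real polynomial has the form $r+xf$ with $r$ constant, and

$$L\bigl((r+xf)^2\bigr)=r^2\rho(0)+2rL(xf)+L(x^2f^2).$$

Hence (1.7) holds as soon as $\rho(0)\ge S^2$.

By Stirling's formula, $\rho(n)^2/\rho(2n)$ equals $(\alpha n)^{\beta-1/2}4^{-\alpha n}$ times a factor lying between $C^{-n}$ and $C^n$. The $n$-th term of $S$ is thus at most $C^n2^{-\alpha(n-1)}$ times the first. It follows that

$$S=\bigl(1+O(1/\alpha)\bigr)\frac{\rho(1)}{\sqrt{\rho(2)}}.$$

So a resolution exists if $\rho(0)\rho(2)/\rho(1)^2\ge1+C/\alpha$, and none exists if this ratio is below $1$. Finally,

$$\frac{\rho(0)\rho(2)}{\rho(1)^2}=\frac\gamma{\gamma_0}\bigl(1+O(\gamma)\bigr),\qquad \gamma_0=\frac{\Gamma(2k)\,\Gamma(\alpha+\beta)^2}{2\,\Gamma(k)^2\,\Gamma(\beta)\,\Gamma(2\alpha+\beta)}.$$

Since $\gamma=O(1/\alpha)$ and $\gamma_0$ is exponentially small, $\gamma_c=\gamma_0(1+O(1/\alpha))$. Stirling's formula turns this into (3.5). ∎

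## 4. Mittag-Leffler coherent states and thermal mixtures

For a linear spectrum, the thermal state is $\varrho=(1-y)\sum_ny^n|n\rangle\langle n|$, where $y\in(0,1)$ is the Boltzmann factor. A representation $\varrho=\int|z\rangle\langle z|\,d\Pi(z)$ with $\Pi\ge0$ means that

$$\int z^n\bar z^m\,\frac{d\Pi(z)}{N(|z|^2)}=(1-y)\,y^n\rho(n)\,\delta_{nm}.\tag{4.1}$$

The dilation $z\mapsto\sqrt y\,z$, followed by multiplication by $1-y$, maps the solutions of (1.6) bijectively onto those of (4.1). Thus *$\varrho$ is a mixture of CSs if and only if $\gamma\ge\gamma_c$*.

Suppose that $\mu$ is built from a strictly positive density $W$, such as (3.4). Then we may take $d\Pi=P\,d\mu$ with

$$P(x)=\frac{1-y}{y}\,\frac{W(x/y)}{W(x)}.\tag{4.2}$$

***Additional note 3:*** If $\alpha>k+1$ and $\gamma=\gamma_c$, there is no nonnegative function $P$ with $d\Pi=P\,d\mu$, at any temperature. Both measures are unique. If $r>0$ is the smallest positive radius carrying $\mu$, then $\Pi$ gives positive mass to the circle of radius $\sqrt y\,r$, while $\mu$ does not.

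## 5. Mittag-Leffler coherent states for continuous spectra

The continuous counterparts of (1.4), of Gazeau–Klauder type [17], are

$$|x,\varphi\rangle=\frac1{\sqrt{\tilde N(x)}}\int_0^\infty\frac{x^{E/2}e^{iE\varphi}}{\sqrt{\rho(E)}}\,|E\rangle\,dE,\qquad \tilde N(x)=\int_0^\infty\frac{x^E}{\rho(E)}\,dE,\tag{5.1}$$

with $x>0$ and $\varphi\in\mathbb R$. Here $\tilde N$ is the generalized *nu*-function considered in [4, 6].

Take integration measures of the form $\tilde N(x)\,d\sigma(x)\,d\varphi/2\pi$, with $\sigma\ge0$ on $(0,\infty)$. For $\psi\in L^2(0,\infty)$, Plancherel's theorem in $\varphi$ gives

$$\iint|\langle x,\varphi|\psi\rangle|^2\,\tilde N(x)\,d\sigma(x)\frac{d\varphi}{2\pi}=\int_0^\infty\frac{|\psi(E)|^2}{\rho(E)}\Bigl(\int x^Ed\sigma(x)\Bigr)dE.\tag{5.2}$$

The identity is resolved exactly when $\int x^Ed\sigma=\rho(E)$ for almost every $E>0$. By analytic continuation and uniqueness of the Mellin transform, this means $d\sigma=w\,dx$. Hence *the continuous states have a resolution of this form if and only if $\gamma\ge\gamma_+$*, and it is then unique.

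For $\alpha>k+1$ the interval $\gamma_c\le\gamma<\gamma_+$ is nonempty. There the discrete states resolve the identity and the continuous ones do not. The discrete-to-continuous limit of [4, 6] therefore does not always preserve the resolution of unity.

## 6. Concluding remarks

We have given a necessary and sufficient condition for the resolution of unity by Fox–Wright CSs with entire normalization function, and we have determined when the measure is unique. For $\kappa\le2$ the sign of the $H$-function decides the question. For the four-parameter Mittag-Leffler function with $\kappa>2$, positive measures persist on a whole interval of $\gamma$ where the $H$-function changes sign. At the lower end of this interval only one measure remains, and it is carried by circles. For large $\alpha$, the true threshold is exponentially smaller than the one given by Mellin inversion.

Some quantities remain without a closed form. For $k>1$, outside the cases of equality in Theorem 2, we have only the bounds (3.1) for $\gamma_+$. For $\alpha>k+1$, the threshold $\gamma_c$ is characterized exactly by $\Lambda=1$ but evaluated only asymptotically. The case $\kappa=0$, where the states are labelled by a disc, has not been treated.
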